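\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bdm}{\mathbf m}
\newcommand{\bdn}{\mathbf n}
\newcommand{\bdp}{\mathbf p}
\newcommand{\bdu}{\mathbf u}
\newcommand{\psmod}[1]{\,(\mathrm{mod}\,#1)}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title{A sharp Hardy--Ramanujan inequality for sifted sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

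\begin{abstract}
Let $\Ss$ consist of the positive integers up to $x$ that avoid $\nu(p)\le v$ nonzero residue classes modulo each prime $p$. Fan proved a weighted Hardy--Ramanujan inequality for the elements of $\Ss$ with exactly $k$ prime factors in a given set, when $k$ is at most a constant multiple of the expected number. We remove the restriction on $k$, and under a density hypothesis we obtain a bound of the optimal order of magnitude. In the simplest case it reads
\[\#\{n\in\Ss\colon\omega(n)=k\}\ll_{v,\epsilon}\#\{n\le x\colon\omega(n)=k\}\prod_{k/\log\log x<p\le x}\Big(1-\frac{\nu(p)}{p}\Big)\]
for $1\le k\le(1-\epsilon)\log x/\log\log x$. Both this bound and this range are best possible. The results rest on a sieve inequality for multiplicative weights on a level set of an arbitrary additive function.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}
Let $\omega(n)$ and $\Omega(n)$ be the numbers of prime factors of $n$, counted without and with multiplicity, and put $\pi_k(x)=\#\{n\le x\colon\omega(n)=k\}$. In 1917, Hardy and Ramanujan \cite{HR17} proved that
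\begin{equation}\label{eq:HR}
\pi_k(x)\ll\frac{x}{\log x}\cdot\frac{(\log\log x+O(1))^{k-1}}{(k-1)!}\qquad(x\ge2,\ k\ge1).
\end{equation}
By the work of Sathe and Selberg, this is the true order of $\pi_k(x)$ when $k\ll\log\log x$. For larger $k$ it is wasteful. If $k=\lfloor(\log x)^{\theta}\rfloor$ with $0<\theta<1$, for example, then the estimates of Pomerance \cite{Pom85} and of Hildebrand and Tenenbaum \cite{HT88} show that the ratio of the two sides is $(1-\theta+o(1))^k$.

The inequality has been carried over to many other settings. Hal\'asz \cite{Hal72} counted prime factors in a prescribed set, Ford \cite{Ford22} treated several sets at once, and Pollack \cite{Poll20a} inserted multiplicative weights. Timofeev \cite{Tim95} dealt with shifted primes. Ford \cite{Ford21} proved an analogue of \eqref{eq:HR} for $\omega(n)$ on sifted sets that holds for all $k$, and remarked that such bounds should be too large once $k/\log\log x\to\infty$. Most recently, Fan \cite{Fan25} combined a weight, a sieve and an arbitrary set of primes in one inequality, for $k$ in a restricted range. Our aim is to extend Fan's inequality to all $k$ and to find its sharp form.

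We keep the notation of \cite{Fan25}. The letter $p$ denotes a prime, and $\PP$ is the set of primes. The class $\mathscr M(A_1,A_2)$ consists of the multiplicative functions $f\ge0$ with $f(n)\le A_1^{\Omega(n)}$ and $f(n)\le A_2(\epsilon)n^{\epsilon}$ for all $n\in\N$ and $\epsilon>0$. For $E\subseteq\PP$, the functions $\omega(n,E)$ and $\Omega(n,E)$ count only the prime factors in $E$, and
\[E^c=\PP\setminus E,\qquad M_f(x,E)=\sum_{p\le x,\ p\in E}\frac{f(p)}{p},\qquad M_f(x)=M_f(x,\PP).\]
Throughout the paper $x\ge2$, $v\in\Z_{\ge0}$ and $f\in\mathscr M(A_1,A_2)$. For each $p$ we are given a set $\Ee_p\subseteq(\Z/p\Z)^{\times}$ with $\nu(p)\le v$ elements. We take $\Ee_p=\emptyset$ for $p>x$, which costs nothing in upper bounds. A positive integer is \emph{sifted} if it lies in none of these residue classes, and $\Ss$ is the set of sifted integers up to $x$. Fan's result \cite[Theorem 1.1]{Fan25} is as follows.

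\begin{thmx}\label{thmx:Fan}
Let $g\in\{\omega,\Omega\}$, $E\subseteq\PP$ and $\beta>0$. If $g=\Omega$, assume that $\beta<p_0\le\min E$ for a fixed prime $p_0$. For $0\le k\le\beta M_f(x,E)$,
\[\sum_{\substack{n\in\Ss\\g(n,E)=k}}f(n)\ll\frac{x}{\log x}\cdot\frac{(M_f(x,E)+O(1))^k}{k!}\,e^{M_f(x,E^c)-M_\nu(x)}.\]
If $E=\PP$ and $k\ge1$, then $k$ may be replaced by $k-1$ on the right-hand side.
\end{thmx}

A multiple of $p$ is never removed by $\Ee_p$. The natural measure of the chance that $n$ survives the sieve is therefore
\[V(n)=\prod_{p\le x,\ p\nmid n}\Big(1-\frac{\nu(p)}{p}\Big).\]
Our first theorem is expressed in terms of this function, and it applies to every additive function.

\begin{thm}\label{thm:main}
There is a constant $c=c(v)>0$ with the following property. For every additive function $g$ with values in an abelian group, and every element $k$ of that group,
\[\sum_{\substack{n\in\Ss\\g(n)=k}}f(n)\ll_{A_1,A_2,v}\frac{x}{\log x}\sum_{\substack{m\le x\\k-g(m)\in g(\PP)}}\frac{f(m)V(m)}{m}+x^{1-c}.\]
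\end{thm}

In the absence of a sieve, bounds of this shape come from the identity $\log n=\sum_{p^\ell\|n}\log p^\ell$, as in the inequality of Hall and Halberstam--Richert \cite[Theorem III.3.5]{Ten15} and in \cite[Section 4]{Ford22}. The case $g=0$ gives Pollack's weighted sieve bound \cite[Theorem 1.1]{Poll20b} for the interval $[1,x]$. For $\omega(n,E)$ and $\Omega(n,E)$, a crude estimate of the sum over $m$ already removes the restriction on $k$ from Theorem \ref{thmx:Fan}.

\begin{cor}\label{cor:HR}
Let $g\in\{\omega,\Omega\}$ and $E\subseteq\PP$. If $g=\omega$, put $\Pi_k(t)=t^k/k!$. If $g=\Omega$, fix $\alpha$ and a prime $p_0$ with $1<\alpha<p_0\le\min E$, and put
\[\Pi_k(t)=\sum_{j=0}^k\alpha^{-j}\frac{t^{k-j}}{(k-j)!}.\]
Then for all $k\ge0$,
\[\sum_{\substack{n\in\Ss\\g(n,E)=k}}f(n)\ll\frac{x}{\log x}\,\Pi_k\big(M_f(x,E)+O(1)\big)\,e^{M_f(x,E^c)-M_\nu(x)}.\]
If $E=\PP$ and $k\ge1$, then $\Pi_k$ may be replaced by $\Pi_{k-1}$. The constants depend only on $A_1,A_2,v$, except that for $g=\Omega$ the constant in $\ll$ also depends on $\alpha$ and $p_0$.
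\end{cor}

For $g=\Omega$ and $k\le\beta t$ with $\beta<\alpha$, we have $\Pi_k(t)\le(1-\beta/\alpha)^{-1}t^k/k!$. Thus the corollary contains Theorem \ref{thmx:Fan}. Like \eqref{eq:HR}, however, it is not sharp for large $k$. To get a sharp bound we assume that $f$ has positive mean on $E$, in the sense that
\begin{equation}\label{eq:dense}
\sum_{p\le t,\ p\in E}f(p)\log p\ge Bt\qquad(\log x\le t\le x)
\end{equation}
for a constant $B>0$. We assume nothing about the distribution of $f$ or $E$ in arithmetic progressions.

\begin{thm}\label{thm:sharp}
Let $B>0$ and $\epsilon\in(0,1)$, and let $E\subseteq\PP$ satisfy \eqref{eq:dense}. Suppose that either
\begin{enumerate}
\item[(a)] $g=\omega$ and $1\le k\le(1-\epsilon)\log x/\log\log x$, or
\item[(b)] $g=\Omega$ and $1\le k\le(1-\epsilon)\log x/\log p_0$, where $p_0=\min E$ and $f(p_0^\ell)\ge B$ for all $\ell\ge1$.
\end{enumerate}
If $E\ne\PP$, suppose also that $E^c$ satisfies \eqref{eq:dense}; this is not needed when $g=\omega$ and $k\ge B\log\log x$. Then, for sufficiently large $x$,
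\begin{equation}\label{eq:sharp}
\sum_{\substack{n\in\Ss\\g(n,E)=k}}f(n)\ll\sum_{\substack{n\le x\\g(n,E)=k}}f(n)V(n).
\end{equation}
The implied constant and the threshold for $x$ depend only on $A_1,A_2,B,v,\epsilon$ and, in case \textup{(b)}, on $p_0$.
\end{thm}

Suppose that $\nu(p)\le p-2$ for all $p$, and choose the sets $\Ee_p$ of these sizes independently and uniformly at random. Then $n$ is sifted with probability $\prod_{p\nmid n}(1-\nu(p)/(p-1))\asymp_vV(n)$. So the right-hand side of \eqref{eq:sharp} has the order of the average of the left-hand side, and the bound is optimal for every admissible $f,E,k$ and every such $\nu$. Hypothesis \eqref{eq:dense} cannot simply be omitted. If $f=1$, $k=1$ and $E$ consists of one prime in $(x/2,x]$, then only one integer is being counted, and the sieve can avoid it.

For $f=1$ and $E=\PP$ we make the bound explicit, prove a matching lower bound for individual sifted sets, and show that the range of $k$ cannot be enlarged. Write $N_g(x,k)=\#\{n\le x\colon g(n)=k\}$, and let $K_\omega(x)=\log x/\log\log x$ and $K_\Omega(x)=\log x/\log2$ be the maximal orders of $\omega$ and $\Omega$.

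\begin{thm}\label{thm:order}
Let $\epsilon\in(0,1)$ and $g\in\{\omega,\Omega\}$. Put $\rho=k/\log\log x$ if $g=\omega$, and $\rho=1$ if $g=\Omega$.
\begin{enumerate}
\item[(i)] If $x$ is sufficiently large and $1\le k\le(1-\epsilon)K_g(x)$, then
\begin{equation}\label{eq:order}
\#\{n\in\Ss\colon g(n)=k\}\ll_{v,\epsilon}N_g(x,k)\prod_{\rho<p\le x}\Big(1-\frac{\nu(p)}{p}\Big).
\end{equation}
\item[(ii)] There is a constant $c_1=c_1(v,\epsilon)>0$ such that, in the same range, \eqref{eq:order} holds with $\asymp$ in place of $\ll$ whenever $\nu(p)\le p-2$ for all $p$ and $\nu(p)=0$ for $p>x^{c_1}$.
\item[(iii)] If $x\to\infty$, $k\sim K_g(x)$ and $N_g(x,k)\ne0$, then there are sifted sets with $v=1$ for which the ratio of the left-hand side of \eqref{eq:order} to the right-hand side tends to infinity.
\end{enumerate}
\end{thm}

The closest earlier work on this unweighted problem known to us is the Bombieri--Vinogradov theorem of Wolke and Zhan \cite{WZ93} for integers with $k$ prime factors. It offers another route to such estimates for $k$ up to a small multiple of $\log x/(\log\log x)^2$. We do not use it. For shifted primes, Theorem \ref{thm:order} gives an improvement of the kind anticipated in \cite{Ford21}.

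\begin{cor}\label{cor:shift}
Fix $u\in\N$, $a\in\Z\setminus\{0\}$ and $\epsilon\in(0,1)$. If $x$ is sufficiently large and $1\le k\le(1-\epsilon)\log x/\log\log x$, then
\[\#\{n\le x\colon un+a\in\PP,\ \omega(n)=k\}\ll_{u,a,\epsilon}\frac{\pi_k(x)}{\log x}\log\Big(2+\frac{k}{\log\log x}\Big).\]
\end{cor}

We prove no lower bound in Corollary \ref{cor:shift}. Nor do we determine what should replace \eqref{eq:order} when $k\sim K_g(x)$.

The proof of Theorem \ref{thmx:Fan}, which builds on \cite{Tim95}, combines a sieve with a bilinear Bombieri--Vinogradov estimate. Its error terms $x/(\log x)^A$ exceed the main term when $k$ is large. In Section \ref{S:main} we instead sort the integers into classes in which the large prime factors are almost independent, and we measure the sieve errors against the size of each class. One prime factor takes care of the small sifting primes, and the others take care of the large ones through the large sieve. Regrouping prime factors in order to apply the large sieve, and treating small conductors separately, are devices from the theory of smooth numbers in progressions; see Harper \cite{Har12} and Drappeau, Granville and Shao \cite{DGS17}. Theorem \ref{thm:sharp} is proved in Section \ref{S:sharp}, where an exchange of prime factors removes the term $x^{1-c}$. Theorem \ref{thm:order} and Corollary \ref{cor:shift} are proved in Section \ref{S:order}.

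\section{Sifting a level set: Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:HR}}\label{S:main}
Theorem \ref{thm:main} and Corollary \ref{cor:HR} are trivial for bounded $x$, so from now on $x$ is large in terms of all fixed parameters. We need three standard results. The first is the fundamental lemma of the sieve \cite[Theorem 19.1]{Kou19}, in the following form.

\begin{lem}\label{lem:FL}
There is a constant $s=s(v)\ge2$ with the following property. For $z\ge2$ and any set $\Pp$ of primes up to $z$, there are functions $\lambda^\pm\colon\N\to[-1,1]$, supported on the squarefree $d\le z^s$ composed of primes in $\Pp$, such that $\lambda^\pm(1)=1$,
\[\sum_{d\mid n}\lambda^-(d)\le1_{(n,\Pp)=1}\le\sum_{d\mid n}\lambda^+(d)\qquad(n\in\N),\]
and
\[\frac9{10}\prod_{p\in\Pp}(1-\gamma(p))\le\sum_d\lambda^\pm(d)\gamma(d)\le\frac{11}{10}\prod_{p\in\Pp}(1-\gamma(p))\]
for every multiplicative $\gamma$ with $0\le\gamma(p)\le\min\{v+1,p-1\}/p$.
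\end{lem}

The second is the large sieve inequality \cite[Theorem 7.13]{IK04}, in which the star indicates primitive characters:
\begin{equation}\label{eq:LS}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\psmod q}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\le(N+Q^2)\sum_{n\le N}|a_n|^2.
\end{equation}
The third, which is used only for lower bounds, is a weak form of the Bombieri--Vinogradov theorem in short intervals \cite{PPS84}. If $y$ is large and $y^{9/10}\le y'\le y$, then $(y,y+y']$ contains $\asymp y'/\log y$ primes, and a prime $\bdp$ chosen uniformly among them satisfies
\begin{equation}\label{eq:BV}
\sum_{d\le y^{1/10}}\max_{(u,d)=1}\Big|\Prob(\bdp\equiv u\psmod d)-\frac1{\varphi(d)}\Big|\ll_A(\log y)^{-A}\qquad(A>0).
\end{equation}

For the rest of the paper, put
\[L=\log x,\qquad C=100s(v+4),\qquad Y=L^C,\qquad b(n)=\prod_{p>Y,\ p\|n}p.\]
We shall often use the relations
\[L^{-v}\ll e^{-M_\nu(x)}\asymp V(1)\le V(m)\le V(mn)\le1.\]
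Note also that if $n\le2x$, then the prime factors of $n$ exceeding $L^2$ have reciprocal sum $O(1/L)$. Omitting them from any of our sieve products changes it by a factor $1+O(1/L)$.

Fix $\delta\in(0,1)$. Let $y_1,\dots,y_r\ge Y$ have product $X\in[x^\delta/2,x]$, and put $I_i=(y_i,y_i+y_i/L]$. Then $r\le L/\log Y$, so $(1+1/L)^r\le2$. Let $\bdp_1,\dots,\bdp_r$ be independent random primes with $\bdp_i\in I_i$ and
\begin{equation}\label{eq:Delta}
\max_p\Prob(\bdp_i=p)\le\frac{\Delta_i}{|I_i|},\qquad\Delta_i\le L^{v+2},
\end{equation}
where $|I_i|=y_i/L$. For squarefree $d$, let $\Ee(d)$ be the set of integers lying in $\Ee_p$ modulo every $p\mid d$. It is a union of $\nu(d)=\prod_{p\mid d}\nu(p)$ reduced classes modulo $d$. The next lemma separates the large sifting primes from the small ones.

\begin{lem}\label{lem:decouple}
Let $\bdm=\prod_{i\in J}\bdp_i$, where $J$ contains two disjoint sets $J_1,J_2$ on each of which the product of the $y_i$ is at least $X^{1/10}$. For $w\ge L^{10(v+4)}$ and $t\in\N$,
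\[\sum_{d_1,d_2}\Big|\Prob\big(t\bdm\in\Ee(d_1d_2)\big)-\frac{\nu(d_2)}{\varphi(d_2)}\Prob\big(t\bdm\in\Ee(d_1),\ (t\bdm,d_2)=1\big)\Big|\ll_vL^{-2v-2}.\]
The sum is over squarefree $d_1,d_2$ with $d_1d_2\le X^{1/20}$, where $d_1$ is composed of primes $p\le w$ and $d_2$ of primes $p>w$.
\end{lem}
\begin{proof}
We first show that, for $w\le Q\le X^{1/20}$ and $\ell\in\N$,
\begin{equation}\label{eq:chars}
\sum_{q\le2Q}\ \sideset{}{^*}\sum_{\chi\psmod q}\big|\EE\,\chi(\bdm)1_{(\bdm,\ell)=1}\big|\le6Q^{1/5}.
\end{equation}
Take a minimal subset of $J_1$ on which the product $U$ of the $y_i$ is at least $Q^2$. If it has $j$ elements, then $Y^{j-1}\le Q^2$. The product $\bdu$ of the corresponding $\bdp_i$ is at most $2U$. An integer is an ordered product of $j$ primes in at most $j!\le L^j$ ways, so \eqref{eq:Delta} gives
\[U\max_u\Prob(\bdu=u)\le L^{(v+4)j}\le w^{1/10}Y^{(j-1)/100}\le Q^{1/5}.\]
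Hence $\sum_u\Prob(\bdu=u)^2\le Q^{1/5}/U$, and \eqref{eq:LS} yields
\[\sum_{q\le2Q}\ \sideset{}{^*}\sum_{\chi\psmod q}\big|\EE\,\chi(\bdu)1_{(\bdu,\ell)=1}\big|^2\le(2U+4Q^2)\frac{Q^{1/5}}{U}\le6Q^{1/5}.\]
The same bound holds for a product $\bdu'$ formed from $J_2$. By independence, the expectation in \eqref{eq:chars} is the product of those for $\bdu$, $\bdu'$ and $\bdm/(\bdu\bdu')$. We bound the last by $1$ and apply the Cauchy--Schwarz inequality to get \eqref{eq:chars}.

Now expand the indicator function of $\Ee(d_1d_2)$ in characters modulo $d_1d_2$. Those whose component modulo $d_2$ is principal produce exactly the subtracted term. Each of the others has conductor $q>w$ and a coefficient of size at most $\nu(d_1d_2)/\varphi(d_1d_2)$. Write $d_1d_2=q\ell$, and note that this product determines $d_1$ and $d_2$. The sum in the lemma is then at most
\[\sum_{\ell\le x}\frac{\mu^2(\ell)\nu(\ell)}{\varphi(\ell)}\sum_{w<q\le X^{1/20}}\frac{\mu^2(q)\nu(q)}{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\psmod q}\big|\EE\,\chi(\bdm)1_{(\bdm,\ell)=1}\big|.\]
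Since $\nu(q)/\varphi(q)\ll q^{-7/10}$, a dyadic decomposition and \eqref{eq:chars} bound this by $O(L^vw^{-1/2})$, which suffices.
\end{proof}

We can now sift a product of random primes.

\begin{prop}\label{prop:random}
Let $\bdn=\bdp_1\cdots\bdp_r$ and $a\in\N$.
\begin{enumerate}
\item[(i)] We have $\Prob(a\bdn\text{ is sifted})\ll_{v,\delta}V(a)(\Delta_1+\dots+\Delta_r)/L$.
\item[(ii)] Suppose that each $\bdp_i$ is uniform on the primes of $I_i$, that $\nu(p)\le p-2$ for all $p$, and that $\nu(p)=0$ for $p>x^{\delta/(200s)}$. Then $\Prob(a\bdn\text{ is sifted})\gg_{v,\delta}V(a)$.
\end{enumerate}
\end{prop}
\begin{proof}
On replacing $\Ee_p$ by $a^{-1}\Ee_p$ for $p\nmid a$ and by $\emptyset$ for $p\mid a$, we may assume that $a=1$. We may assume that $\nu(p)\le p-2$ in (i) as well, since dropping the conditions at $p\le v+1$ changes $V(1)$ by a bounded factor.

Put $\Lambda=(\Delta_1+\dots+\Delta_r)/\log X$, and call $i$ \emph{good} if $\Delta_i\le2\Lambda\log y_i$. The product of the $y_i$ over the good indices is at least $X^{1/2}$. Renumber so that $1$ is a good index with $y=y_1$ as large as possible, and put
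\[\bdm=\bdp_2\cdots\bdp_r,\qquad w=y^{1/(10s)}\ge L^{10(v+4)},\qquad z=X^{1/(100s)}.\]
Let $\lambda_1^\pm$ and $\lambda_2^\pm$ be the weights of Lemma \ref{lem:FL} for the primes $p\le w$ and $w<p\le z$, respectively. Let $W_1$ and $W_2$ be the products of $1-\nu(p)/(p-1)$ over these two ranges, so that $W_1W_2\asymp V(1)$. Define
\[\theta_j^\pm(n)=\sum_d\lambda_j^\pm(d)1_{n\in\Ee(d)},\qquad\sigma^\pm(n)=\sum_{(d,n)=1}\lambda_2^\pm(d)\frac{\nu(d)}{\varphi(d)}.\]
Then $\theta_j^-\le\theta_j^+$ and $\theta_j^+\ge0$, and Lemma \ref{lem:FL} gives
\begin{equation}\label{eq:sigma}
\tfrac45W_2\le\sigma^\pm(n)\le\tfrac65W_2\qquad(n\le2x).
\end{equation}

We claim that if $\psi(n)=\sum_d\lambda(d)1_{n\in\Ee(d)}$, where $|\lambda|\le1$ and $d$ runs over the squarefree integers up to $y^{1/10}$ composed of primes $p\le w$, then
\begin{equation}\label{eq:replace}
\EE\,\psi(t\bdm)\theta_2^\pm(t\bdm)=\EE\,\psi(t\bdm)\sigma^\pm(t\bdm)+O(L^{-2v-2})\qquad(t\in\N).
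\end{equation}
If $w\ge z$, this is trivial because $\theta_2^\pm=\sigma^\pm=1$. Otherwise $y<X^{1/10}$. The $y_i$ with $i\ne1$ good are then less than $X^{1/10}$ and have product greater than $X^{2/5}$, so they split into two groups with products at least $X^{1/10}$. The moduli that occur are at most $y^{1/10}z^s\le X^{1/50}$, and \eqref{eq:replace} follows from Lemma \ref{lem:decouple}.

To prove (i), we detect the primality of $\bdp_1$ with the first sieve. Put
\[\theta(t,m)=\sum_{d_0\mid t}\sum_d\lambda_1^+(d_0d)1_{tm\in\Ee(d)}.\]
The conditions $p\mid t$ and $tm\in\Ee(p)$ exclude each other. So $\theta(t,m)$ is the sum of $\lambda_1^+$ over the divisors of the product of those $p\le w$ for which one of them holds. In particular $\theta(t,m)\ge0$, and $\theta(t,m)=1$ if $t\in I_1$ is prime and $tm$ is sifted. We use \eqref{eq:Delta}, then \eqref{eq:replace} for each pair $t,d_0$, and then \eqref{eq:sigma}, to obtain
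\begin{align*}
\Prob(\bdn\text{ is sifted})&\le\frac{\Delta_1}{|I_1|}\sum_{t\in I_1}\EE\,\theta(t,\bdm)\theta_2^+(t\bdm)\\
&\ll\frac{\Delta_1W_2}{|I_1|}\,\EE\sum_{t\in I_1}\theta(t,\bdm)+\Delta_1L^{-2v-2}\log y.
\end{align*}
Fix a value $m$ of $\bdm$. The two conditions at $p$ place $t$ in $1+\nu(p)1_{p\nmid m}$ residue classes. We have $|I_1|\ge y^{9/10}$, and all prime factors of $m$ exceed $Y$, so Lemma \ref{lem:FL} gives
\[\frac1{|I_1|}\sum_{t\in I_1}\theta(t,m)\ll\prod_{p\le w}\Big(1-\frac{1+\nu(p)1_{p\nmid m}}{p}\Big)+\frac{y^{1/5}}{|I_1|}\ll\frac{W_1}{\log y}.\]
The probability is therefore $\ll V(1)\Delta_1/\log y\le2\Lambda V(1)$. As $\log X\asymp L$, this proves (i).

For (ii), let $R_d$ be the summand in \eqref{eq:BV} with $\bdp=\bdp_1$. For each value $m$ of $\bdm$,
\[\Prob(\bdp_1m\in\Ee(d))=1_{(d,m)=1}\frac{\nu(d)}{\varphi(d)}+O(\nu(d)R_d).\]
The trivial bound $R_d\ll(\log y)/d$, together with \eqref{eq:BV} and the Cauchy--Schwarz inequality, shows that
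\[\sum_{d\le y^{1/10}}\mu^2(d)\nu(d)R_d\ll(\log y)^{-v-1}=o(W_1).\]
By Lemma \ref{lem:FL}, it follows that $\frac45W_1\le\EE\,\theta_1^\pm(\bdn)\le\frac65W_1$. All the sifting primes are at most $z$, so the indicator function of the sifted integers is $\iota_1\iota_2$, where $\iota_1$ and $\iota_2$ correspond to our two ranges of primes. From $(\theta_1^+-\iota_1)(\theta_2^+-\iota_2)\ge0$ and $\theta_j^-\le\iota_j$ we get the vector sieve inequality (cf.\ \cite{BF94})
\[\iota_1\iota_2\ge\theta_1^+\theta_2^--(\theta_1^+-\theta_1^-)\theta_2^+.\]
Take expectations, apply \eqref{eq:replace} for each value $t$ of $\bdp_1$, and use \eqref{eq:sigma}. This gives
\[\Prob(\bdn\text{ is sifted})\ge\Big(\frac45\cdot\frac45-\frac25\cdot\frac65\Big)W_1W_2-O(L^{-2v-2})\gg V(1).\qedhere\]
\end{proof}

We return to the integers. For $g$ and $k$ as in Theorem \ref{thm:main}, define
\begin{equation}\label{eq:H}
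H=\sum_{\substack{m\le2x/Y\\k-g(m)\in g(\PP)}}\frac{f(m)V(m)}{m}.
\end{equation}

\begin{prop}\label{prop:rough}
For fixed $\delta\in(0,1)$,
\[\sum_{\substack{n\in\Ss,\ g(n)=k\\b(n)\ge x^\delta}}f(n)\ll_{A_1,v,\delta}\frac{xH}{L}.\]
\end{prop}
\begin{proof}
Partition $(Y,\infty)$ into consecutive intervals $(y,y+y/L]$, and divide the primes of each interval into \emph{cells} according to the value of $g(p)$. For a cell $\Cc$, write $y(\Cc)$ for the left endpoint of its interval, $g(\Cc)$ for the common value of $g$, and $F(\Cc)=\sum_{p\in\Cc}f(p)$. An interval contains at most one cell with a given value of $g$. So for every group element $u$ and every $T>0$,
\begin{equation}\label{eq:cells}
\sum_{g(\Cc)=u,\ y(\Cc)\le T}\frac{y(\Cc)}{L}\le2T.
\end{equation}
Call $\Cc$ \emph{light} if $F(\Cc)<A_1y(\Cc)/L^{v+3}$, and \emph{heavy} otherwise. For a heavy cell put
\[\Delta(\Cc)=\frac{A_1y(\Cc)}{LF(\Cc)}\le L^{v+2}.\]

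Suppose that a prime $p\mid b(n)$ lies in a light cell. Then $m=n/p$ occurs in \eqref{eq:H}, and $g(p)=k-g(m)$. By \eqref{eq:cells}, the integers $n$ of this kind contribute
\[\ll\sum_mf(m)\frac{x}{mL^{v+2}}\ll\frac{xH}{L^2}.\]

Define the \emph{type} of a positive integer $n$ to be the number $a=n/b(n)$ together with the multiset $\{\Cc_1,\dots,\Cc_r\}$ of the cells containing the prime factors of $b(n)$. Let $\tau$ be the type of one of the remaining integers $n$ with $f(n)>0$. Its cells are heavy, and $X=\prod_iy(\Cc_i)$ satisfies $x^\delta/2\le X\le x/a$. Every integer $n'$ of type $\tau$ has
\begin{equation}\label{eq:type}
g(n')=k,\qquad aX<n'\le2aX.
\end{equation}
Choose $\bdp_i\in\Cc_i$ independently, with $\Prob(\bdp_i=p)=f(p)/F(\Cc_i)$. Then \eqref{eq:Delta} holds with $\Delta_i=\Delta(\Cc_i)$. Let $D$ be the event that the $\bdp_i$ are distinct and do not divide $a$. We have
\begin{equation}\label{eq:D}
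1-\Prob(D)\le(r^2+r\omega(a))\frac{L^{v+3}}{Y}\le L^{-v-1}.
\end{equation}
On $D$, the product $a\bdp_1\cdots\bdp_r$ has type $\tau$, and every integer of that type arises from the same number of tuples. Its conditional distribution is thus proportional to $f$. In other words,
\begin{equation}\label{eq:model}
\sum_{\substack{n\text{ of type }\tau\\n\text{ sifted}}}f(n)=\Prob(a\bdp_1\cdots\bdp_r\text{ is sifted}\mid D)\sum_{n\text{ of type }\tau}f(n).
\end{equation}
By Proposition \ref{prop:random}(i) and \eqref{eq:D}, this is
\[\ll\frac1L\sum_{n\text{ of type }\tau}f(n)V(a)\sum_{p\mid b(n)}\Delta(\Cc(p)),\]
where $\Cc(p)$ is the cell of $p$. Write $n=mp$. Then $V(a)\le V(m)$, and \eqref{eq:type} shows that $mp\le2x$ and that $m$ occurs in \eqref{eq:H}. Summing over $\tau$ and using \eqref{eq:cells}, we obtain a total of
\[\ll\frac1L\sum_mf(m)V(m)\sum_{\substack{\Cc\text{ heavy},\ y(\Cc)\le2x/m\\g(\Cc)=k-g(m)}}F(\Cc)\Delta(\Cc)\le\frac{4A_1xH}{L}.\qedhere\]
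\end{proof}

The integers with small $b(n)$ are rare, as Rankin's method shows. The parameter $\zeta$ below will be needed in the next section.

\begin{lem}\label{lem:Rankin}
Put $\eta=1/(2C)$. Fix $\delta\in(0,1)$, a prime $p_0$ and $\zeta\in[1,p_0^{1-\eta})$. If $\min E\ge p_0$, then
\[\sum_{n\le x,\ b(n)<x^\delta}f(n)\zeta^{\Omega(n,E)}\le x^{1-\eta+\delta\eta+o(1)}.\]
\end{lem}
\begin{proof}
Write $n=ab$ with $b=b(n)$. We use $f(n)\zeta^{\omega(b)}\le x^{o(1)}$ and insert the factor $(x/n)^{1-\eta}\ge1$. The sum of $b^{\eta-1}$ over $b<x^\delta$ is $O(x^{\delta\eta})$. The sum of $\zeta^{\Omega(a,E)}a^{\eta-1}$ over all $a$ with $b(a)=1$ is an Euler product, with factors $1+O(p^{\eta-1})$ for $p\le Y$ and $1+O(p^{2\eta-2})$ for $p>Y$. Since $Y^\eta=\sqrt L$, it is at most $\exp(O(\sqrt L\log L))=x^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:rough} and Lemma \ref{lem:Rankin} with $\delta=1/2$ and $\zeta=1$. The theorem follows with $c=\eta/3$.
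\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HR}]
The function $h(m)=V(m)/V(1)$ is multiplicative, with $1\le h(p^\ell)\le1+O(1/p)$. Put $t=M_f(x,E)+C_0$, where $C_0\ge1$ is large in terms of $A_1,A_2,v$. As in \cite[Lemma 2.2]{Fan25}, we have
\begin{equation}\label{eq:harm}
\sum_{\substack{m\le x\\g(m,E)=k}}\frac{f(m)h(m)}{m}\ll\Pi_k(t)e^{M_f(x,E^c)}\qquad(k\ge0).
\end{equation}
Indeed, for $g=\omega$ the part of $m$ composed of primes in $E$ contributes at most
\[\frac1{k!}\Big(\sum_{p\le x,\ p\in E}\ \sum_{\ell\ge1}\frac{f(p^\ell)h(p)}{p^\ell}\Big)^k\le\frac{t^k}{k!},\]
and the other part contributes $O(e^{M_f(x,E^c)})$. For $g=\Omega$, the sum of $f(d)h(d)\alpha^{\Omega(d,E)}/d$ over squarefull $d$ is $O(1)$ because $\alpha<p_0$. So the squarefull parts $d$ of $m$ with $\Omega(d,E)=j$ contribute $O(\alpha^{-j})$, and the case $g=\omega$ applies to the squarefree part.

Suppose that $k\le\sqrt L$. Then $1/k!\ge x^{-o(1)}$, so the term $x^{1-c}$ in Theorem \ref{thm:main} is negligible. In the main term, $g(m,E)$ equals $k$ or $k-1$, and only $k-1$ occurs if $E=\PP$. With $\Pi_{-1}=0$, the derivative of $\Pi_k$ is $\Pi_{k-1}$, so $\Pi_k(t)+\Pi_{k-1}(t)\le\Pi_k(t+1)$. The result now follows from \eqref{eq:harm}.

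If $k>\sqrt L$, we ignore the sieve and bound $f(n)$ by $xf(n)h(n)/n$. We apply \eqref{eq:harm}, with $\alpha'=(\alpha+p_0)/2$ in place of $\alpha$ when $g=\Omega$. A term-by-term comparison gives the bound
\[\ll x\,\xi^{-k}\,\Pi_k(t+1)e^{M_f(x,E^c)},\]
where $\xi=1+1/t$ for $g=\omega$ and $\xi=\min\{1+1/t,\alpha'/\alpha\}$ for $g=\Omega$. Since $t\ll\log L$, we have $\xi^k\ge L^{v+2}$. Together with $\Pi_k(t+1)\le(t+2)\Pi_{k-1}(t+1)$, this proves both assertions.
\end{proof}

\section{Integers with many prime factors: Proof of Theorem \ref{thm:sharp}}\label{S:sharp}
In this section we assume the hypotheses of Theorem \ref{thm:sharp}, and $H$ is the sum \eqref{eq:H} for the additive function $g(\cdot,E)$. We first compare $H$ with the right-hand side of \eqref{eq:sharp}.

\begin{lem}\label{lem:reverse}
We have
\[\sum_{\substack{n\le x/2\\g(n,E)=k}}f(n)V(n)\gg\frac{xH}{L}.\]
\end{lem}
\begin{proof}
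Write $H=H'+H''$, where $g(m,E)=k-1$ in $H'$ and $g(m,E)=k$ in $H''$. If $E=\PP$, then $H''=0$. Since $L\ge\sum_{p\|n}\log p$, the sum in the lemma is at least
\[\frac1L\sum_{\substack{m\le2x/Y\\g(m,E)=k-1}}f(m)V(m)\sum_{\substack{p\le x/(2m)\\p\in E,\ p\nmid m}}f(p)\log p.\]
Here $x/(2m)\ge Y/4$, so by \eqref{eq:dense} the inner sum is at least $Bx/(2m)-A_1L\gg x/m$. This gives the lower bound $\gg xH'/L$. If $E^c$ satisfies \eqref{eq:dense}, the same argument with $p\in E^c$ gives $\gg xH''/L$. In the remaining case $g=\omega$ and $k\ge B\log L$. Removing from $m$ one of its $k$ components $p^\ell$ with $p\in E$ then shows that
\[kH''\ll H'\sum_{p^\ell\le x}\frac{f(p^\ell)}{p^\ell}\ll H'\log L,\]
and so $H''\ll H'$.
\end{proof}

The integers with small $b(n)$ must now be compared with $xH$, which can be far smaller than $x^{1-c}$. For the largest $k$ we do this by exchanging some of their prime factors for new ones.

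\begin{lem}\label{lem:exchange}
There is a constant $\delta>0$, depending only on $A_1,A_2,B,v,\epsilon$, such that
\[\Sigma=\sum_{\substack{n\le x,\ g(n,E)=k\\b(n)<x^\delta}}f(n)\ll\frac{xH}{L^2}.\]
\end{lem}
\begin{proof}
Let $H_0$ be the sum of $f(m)/m$ over $m\le x/Y$ with $g(m,E)=k-1$. As $H\gg L^{-v}H_0$, it suffices to prove that $\Sigma\ll xH_0L^{-v-2}$.

If $g=\Omega$, the term $m=p_0^{k-1}$ gives $H_0\gg p_0^{-k}$. Apply Lemma \ref{lem:Rankin} with $\delta=\epsilon/3$ and $\zeta=p_0^{1-\eta-\delta\eta}$. Since $p_0^k\le x^{1-\epsilon}$, we obtain
\[\Sigma\le(x/p_0^k)^{1-\eta}x^{2\delta\eta+o(1)}\le(x/p_0^k)\,x^{-\epsilon\eta/3+o(1)},\]
which is enough.

From now on let $g=\omega$. Consider the disjoint sets
\[\Pp_1=E\cap(L^{1+\epsilon/4},L^{1+\epsilon/2}],\qquad\Pp_2=E\cap(Y,Y^2].\]
By \eqref{eq:dense} and partial summation, the sum of $f(p)/p$ over either set is $\gg1$. Deleting up to $2L$ primes changes it by $o(1)$. Choosing primes one at a time, we find a constant $\beta\in(0,1)$ such that, for $m\le x$, $0\le\ell\le L$ and $\Pp\in\{\Pp_1,\Pp_2\}$,
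\begin{equation}\label{eq:supply}
\sum_{\substack{p\mid d\Rightarrow p\in\Pp,\ p\nmid m\\\omega(d)=\ell}}\frac{\mu^2(d)f(d)}{d}\ge\frac{\beta^\ell}{\ell!}.
\end{equation}
A product of $k-1$ primes from $\Pp_1$ is at most $x^{1-\epsilon/2}\le x/Y$. Consequently,
\begin{equation}\label{eq:H0}
H_0\ge(\beta/k)^k\ge L^{-k}.
\end{equation}
Recall that $c=\eta/3$. If $k\le cL/(2\log L)$, then $H_0\ge x^{-c/2}$, whereas Lemma \ref{lem:Rankin} gives $\Sigma\ll x^{1-c}$ for any $\delta\le1/2$. We may therefore assume that $k>cL/(2\log L)$.

Let $Z$ be the sum of $f(n)/n$ over the $n\le x$ composed of primes in $E$ with $\omega(n)=k$ and $b(n)<x^\delta$. Separating the prime factors outside $E$ gives $\Sigma\ll xL^{A_1}Z$. Put
\[i=\Big\lceil\frac{\delta L}{\log Y}\Big\rceil,\qquad j=\Big\lceil\frac{4C+2}{\epsilon}\Big\rceil i.\]
In the rest of the proof, implied constants do not depend on $\delta$, and $x$ is large in terms of $\delta$. We have $j\asymp i$, $j\ge\sqrt L$ and $j/k\ll\delta$. In particular $j\le k/2$ if $\delta$ is small.

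We begin by removing $j$ prime factors. For $n$ counted in $Z$, consider the $\binom kj$ factorizations $n=md$ with $(m,d)=1$ and $\omega(d)=j$. The numbers $\log d$ lie in $[0,L]$ and have mean $(j/k)\log n$. So a proportion at least $1/L$ of them are at least $(j/k)\log n-1$. For these factorizations,
\begin{equation}\label{eq:room}
m\le ex^{1-j/k}\le exL^{-(1+\epsilon)j}.
\end{equation}
It follows that
\begin{equation}\label{eq:remove}
\binom kjZ\le LZ_1Z_2.
\end{equation}
Here $Z_1$ is the sum of $f(m)/m$ over the $m$ composed of primes in $E$ that satisfy \eqref{eq:room}, $\omega(m)=k-j$ and $b(m)<x^\delta$, and $Z_2$ is the sum of $f(d)/d$ over all $d$ with $\omega(d)=j$ and $b(d)<x^\delta$. Since $x^\delta\le Y^i$, inserting the factor $j^{\omega(d)-j}(Y^i/b(d))^{1/\log Y}$ gives
\begin{equation}\label{eq:Z2}
Z_2\le\frac{e^i}{j^j}\prod_{p\le Y}\Big(1+O\Big(\frac jp\Big)\Big)\prod_{p>Y}\Big(1+O\Big(\frac{j}{p^{1+1/\log Y}}\Big)\Big)\le\frac{e^{O(j)}}{j^j}.
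\end{equation}
For the last step, note that the primes $p\le j$ contribute $O(j)^{\pi(j)}=e^{O(j)}$, and that both $\sum_{j<p\le Y}1/p$ and $\sum_{p>Y}p^{-1-1/\log Y}$ are $O(1)$.

Next we add $j-1$ new prime factors. For $m$ counted in $Z_1$, form $m'=md_1d_2$, where $d_1d_2$ is squarefree and coprime to $m$, $d_1$ is a product of $j-i-1$ primes from $\Pp_1$, and $d_2$ is a product of $i$ primes from $\Pp_2$. By the choice of $j$,
\[d_1d_2\le L^{(1+\epsilon/2)j+2Ci}\le L^{(1+\epsilon)j-i}.\]
Thus $m'\le exL^{-i}\le x/Y$, and $m'$ is counted in $H_0$. Given $m'$, there are at most $\binom{k}{j-i-1}$ choices for $d_1$. There are at most $4^i$ choices for $d_2$, because $d_2$ divides $b(m')=b(m)d_2$, which has at most $2i$ prime factors. By \eqref{eq:supply},
\begin{equation}\label{eq:add}
\frac{\beta^j}{j!}Z_1\le4^i\binom{k}{j-i-1}H_0\le4^i\Big(\frac{2j}{k}\Big)^i\binom kjH_0.
\end{equation}

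Combining \eqref{eq:remove}, \eqref{eq:Z2} and \eqref{eq:add}, we get
\[Z\le Le^{O(j)}(j/k)^iH_0\le L(C_1\delta)^iH_0,\]
where $C_1$ does not depend on $\delta$. Fix $\delta$ so small that $C_1\delta\le1/2$. Then $\Sigma\ll xL^{A_1+1}2^{-i}H_0$, and $2^i$ exceeds every fixed power of $L$.
\end{proof}

By Proposition \ref{prop:rough} and Lemma \ref{lem:exchange}, the left-hand side of \eqref{eq:sharp} is $O(xH/L)$. Lemma \ref{lem:reverse} now completes the proof of Theorem \ref{thm:sharp}.

\section{The order of magnitude: Proofs of Theorem \ref{thm:order} and Corollary \ref{cor:shift}}\label{S:order}
We now take $f=1$, $E=\PP$, $g\in\{\omega,\Omega\}$ and $1\le k\le(1-\epsilon)K_g(x)$, so that the results of Section \ref{S:sharp} apply. Put
\[T=\frac{2x}{Y},\qquad G_j=\sum_{m\le T,\ g(m)=j}\frac1m.\]
Proposition \ref{prop:rough} and Lemmas \ref{lem:reverse} and \ref{lem:exchange}, applied with the same $v$ but with every $\Ee_p$ empty, give
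\begin{equation}\label{eq:N}
N_g(x,k)\asymp\frac{xG_{k-1}}{L}.
\end{equation}
It remains to compare $H$ with $G_{k-1}$.

\begin{lem}\label{lem:density}
We have $H\asymp G_{k-1}\prod_{\rho<p\le x}(1-\nu(p)/p)$.
\end{lem}
\begin{proof}
Let $\bdm$ take each value $m\le T$ with $g(m)=k-1$ with probability $1/(mG_{k-1})$. As before, let $h(m)=V(m)/V(1)$. We must show that $\EE\,h(\bdm)\asymp e^{M_\nu(\rho)}$. Note that $h(m)=\prod_{p\mid m}(1+h_1(p))$, where $0\le h_1(p)=\nu(p)/(p-\nu(p))\ll1/p$.

Suppose that $g=\Omega$, and let $d$ be squarefree. On the multiples of $d$, the map $m\mapsto2^{\omega(d)}m/d$ is injective, preserves $\Omega$ and does not increase $m$. Hence $\Prob(d\mid\bdm)\le2^{\omega(d)}/d$, and
\[1\le\EE\,h(\bdm)\le\prod_p\Big(1+\frac{2h_1(p)}{p}\Big)\ll1.\]

Suppose next that $g=\omega$. The lower bound is trivial for $\rho<2$, so let $2\le p\le\rho$. A value $m$ of $\bdm$ with $p\nmid m$ has at least $k-1-\rho\ge k/2$ prime factors $q>p$. Replacing the component $q^\ell\|m$ by $p$ gives another value $m'$ of $\bdm$, with $1/m=p/(q^\ell m')$. Therefore
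\[\frac k2\Prob(p\nmid\bdm)\le p\sum_{q^\ell\le x}\frac1{q^\ell}\ll p\log L,\]
that is, $\Prob(p\nmid\bdm)\ll p/\rho$. It follows that
\[\EE\log h(\bdm)\ge\sum_{p\le\rho}\frac{\nu(p)}{p}\Big(1-O\Big(\frac p\rho\Big)\Big)=M_\nu(\rho)-O(1),\]
and Jensen's inequality gives the lower bound.

We turn to the upper bound. If $k\ge(\log L)^2$, then $k\le\rho^2$, and every $m$ with $k-1$ prime factors satisfies
\[\log h(m)\le M_\nu(k)+O(1)\le M_\nu(\rho)+O(1).\]
If $k<(\log L)^2$, we prove by induction on $j$ that
\begin{equation}\label{eq:ratio}
G_{j-1}\le5\rho G_j\qquad(1\le j\le k).
\end{equation}
Put $U=e^{\sqrt L}$. The terms $m>T/U$ contribute at most half of $G_{j-1}$. This is clear for $j=1$. For $j\ge2$, these terms have $L/2\le\log m=\sum_{p^\ell\|m}\log p^\ell$, so they contribute at most
\[\frac2L\sum_{\substack{m'\le T\\\omega(m')=j-2}}\frac1{m'}\sum_{T/(Um')<p^\ell\le T/m'}\frac{\log p^\ell}{p^\ell}\ll\frac{G_{j-2}}{\sqrt L}\ll\frac{\log L}{\sqrt L}\,G_{j-1}\]
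by the induction hypothesis. As $\sum_{p\le U}1/p=\frac12\log L+O(1)$, and $\sum_{p\mid m}1/p\le\log k$ when $\omega(m)<k$, we deduce that
\[jG_j\ge\sum_{\substack{m\le T/U\\\omega(m)=j-1}}\frac1m\sum_{p\le U,\ p\nmid m}\frac1p\ge\frac{G_{j-1}}2\cdot\frac25\log L.\]
This proves \eqref{eq:ratio}. For squarefree $d$, with $G_j=0$ for $j<0$, we now have
\[\Prob(d\mid\bdm)\le\frac{G_{k-1-\omega(d)}}{\varphi(d)G_{k-1}}\le\frac{(5\rho)^{\omega(d)}}{\varphi(d)}.\]
Hence
\[\EE\,h(\bdm)\le\prod_{p\le\rho}(1+h_1(p))\prod_{p>\rho}\Big(1+\frac{5\rho h_1(p)}{p-1}\Big)\ll e^{M_\nu(\rho)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By \eqref{eq:N} and Lemma \ref{lem:density}, the right-hand side of \eqref{eq:order} is $\asymp xH/L$. So (i) follows from Proposition \ref{prop:rough} and Lemma \ref{lem:exchange}.

For (ii), take $\delta$ from Lemma \ref{lem:exchange} and put $c_1=\delta/(200s)$. We return to the cells and types in the proof of Proposition \ref{prop:rough}. Each cell now consists of all the primes in its interval, and the cells with $y(\Cc)\le x$ are heavy. Let $\tau$ be the type of an integer $n\le x/2$ with $g(n)=k$ and $b(n)\ge x^\delta$. By \eqref{eq:type}, every integer $n'$ of type $\tau$ has $n'\le x$ and $g(n')=k$. It also has $V(n')\asymp V(a)$, where $a=n/b(n)$. By Proposition \ref{prop:random}(ii), \eqref{eq:D} and \eqref{eq:model}, a proportion $\gg V(a)$ of these integers are sifted. Summing over $\tau$ and applying Lemmas \ref{lem:reverse} and \ref{lem:exchange}, we get
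\[\#\{n\in\Ss\colon g(n)=k\}\gg\sum_{\substack{n\le x/2,\ g(n)=k\\b(n)\ge x^\delta}}V(n)\gg\frac{xH}{L}.\]

For (iii), suppose instead that $k\sim K_g(x)$. Then $N_g(x,k)=x^{o(1)}$. For $g=\omega$ this follows from \eqref{eq:HR} and Stirling's formula. For $g=\Omega$ it follows from Corollary \ref{cor:HR}, since $\Pi_k(t)\le\alpha^{-k}e^{\alpha t}$ and $\alpha$ may be taken arbitrarily close to $2$. Put $z=\max\{N_g(x,k)+1,L\}$, so that $\rho\le z=x^{o(1)}$. Take $\Ee_p=\emptyset$ for $p\le z$. For $z<p\le x$, let $\Ee_p$ be a single nonzero class containing none of the $n\le x$ with $g(n)=k$; such a class exists because $p-1>N_g(x,k)$. The left-hand side of \eqref{eq:order} then equals $N_g(x,k)$, while the product on the right is $\asymp\log z/\log x=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
Take $\Ee_p=\{-au^{-1}\}$ for the primes $p\le x^{\epsilon/2}$ with $p\nmid ua$, and $\Ee_p=\emptyset$ otherwise. All but $O(x^{\epsilon/2})$ of the $n\le x$ with $un+a$ prime lie in $\Ss$. The exceptions are negligible, since \eqref{eq:H0} and \eqref{eq:N} give $\pi_k(x)\gg x^\epsilon/L$. By Mertens' theorem, the product in \eqref{eq:order} is $\ll\log(2+\rho)/L$. The corollary now follows from Theorem \ref{thm:order}(i).
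\end{proof}

\end{document}
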